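\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\C{\mathbf{C}}
\newcommand\Qbar{\overline{\mathbf{Q}}}
\newcommand\Dr{\overline{D(0,r)}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}
\DeclareMathOperator{\card}{card}

\title{\Large Algebraic values of transcendental functions:\\ all degrees at once, and derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
{\small Surroca bounded the number of algebraic points of degree $\le D$ and height $\le N$ on a transcendental analytic curve, when one parameter is fixed and the other runs through a suitable sequence. We prove the same bound for a larger set, in which degree and height are both unbounded. We also answer her question about derivatives. Each derivative lowers the exponents as much as one more algebraically independent function would, and with polylogarithmically many derivatives we find the optimal order of magnitude.}
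\end{quote}

\begin{quote}
\textbf{R\'esum\'e.}
{\small Nous \'etendons la majoration de Surroca \`a des points de degr\'e et de hauteur non born\'es, et nous r\'epondons \`a sa question sur les d\'eriv\'ees.}
\end{quote}

\section{Introduction.}

Let $f$ be holomorphic on a disc $D(0,R)$ and transcendental over $\C(z)$. It has been known since St\"ackel and Faber that such a function, and even all its derivatives, may be algebraic at every algebraic point (see the history in \cite{Su}). A statement valid for every $f$ must therefore take account of degrees and heights.

Fix $r$ with $0<r<R$, and let $h$ be the absolute logarithmic height. We write $\Sigma_{D,N}$ for the set of $\alpha\in\Dr$ such that
$$[\Q(\alpha,f(\alpha)):\Q]\le D,\qquad h(\alpha)\le N,\qquad h(f(\alpha))\le N.$$
For rational points, the method of Bombieri and Pila \cite{BP,Pi} gives the bound $O(e^{\varepsilon N})$. Surroca \cite{Su} showed that essentially nothing better holds for all $N$. She also proved that
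\begin{equation}\label{surroca}
\card\Sigma_{D,N}<\gamma D^3N^2,\qquad \gamma=\gamma(R/r),
\end{equation}
for arbitrarily large $N$ if $D$ is fixed, and for arbitrarily large $D$ if $N$ is fixed. Her main theorem \cite[Th\'eor\`eme 3.1]{Su} is the version for $t$ algebraically independent functions, with the bound $\gamma D^{(t+1)/(t-1)}N^{t/(t-1)}$.

In these statements the sequence depends on the parameter that was fixed. Our first result keeps the bound \eqref{surroca} and lets both parameters vary.

\begin{thm}[Upper bound for all degrees at once]\label{alldeg}
There is a number $\gamma$, depending only on $R/r$, with the following properties.

i) For every integer $D\ge1$, there are arbitrarily large $N$ such that the union of all the sets $\Sigma_{D',N'}$ with $N'\ge1$ and $D'\max\{D',D\}N'\le D^2N$ has at most $\gamma D^3N^2$ elements.

ii) For every $N>0$, there are arbitrarily large integers $D$ such that the union of all the sets $\Sigma_{D',N'}$ with $D'\le D$ and $D'N'\le DN$ has at most $\gamma D^3N^2$ elements.

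iii) There are arbitrarily large $Z$ such that the union of all the sets $\Sigma_{D,N}$ with $N\ge1$ and $D^3N^2\le Z$ has at most $\gamma Z^{7/6}$ elements.
\end{thm}

For example, part i) with $D=1$ gives arbitrarily large $Y$ for which
\begin{equation}\label{union}
\card\bigcup_{N\ge1,\ D^2N\le Y}\Sigma_{D,N}\ \le\ \gamma Y^2.
\end{equation}
Surroca's theorem gives this bound for the rational points alone, whereas the union allows degrees up to $\sqrt Y$. The quantity $D^2N$ is a natural gauge: for $N\ge2$ it is the order of magnitude of the logarithm of the number of algebraic numbers of degree $\le D$ and height $\le N$ \cite[Lemme 1.1]{Su}.

At the end of \cite[\S5.1]{Su}, Surroca asks whether \eqref{surroca} has an analogue involving the derivatives of $f$. Let $\Sigma^{(m)}_{D,N}$ be the set of $\alpha\in\Dr$ such that $\alpha$ and the numbers $f^{(j)}(\alpha)/j!$, $0\le j\le m$, generate a field of degree $\le D$ and have height $\le N$.

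\begin{thm}[Upper bound with $m$ derivatives]\label{deriv}
For every $m\ge0$ there is a number $\gamma$, depending only on $m$ and $R/r$, such that
$$\card\Sigma^{(m)}_{D,N}\le\gamma\,D^{1+\frac2{m+1}}N^{1+\frac1{m+1}}$$
for arbitrarily large $N$ when $D\ge1$ is fixed, and for arbitrarily large $D$ when $N>0$ is fixed.
\end{thm}

Nothing is assumed about algebraic relations between the derivatives. When $m$ is allowed to grow slowly, the optimal bound can be determined. In Section \ref{notations} we attach to the $m$-jet of $(z,f(z))$ at $\alpha$ a size $M_m(\alpha)$, which is essentially its degree times its height.

\begin{thm}[The optimal order of magnitude]\label{exact}
Let $\nu_f(X)$ be the number of $\alpha\in\Dr$, of any degree, with $M_m(\alpha)\le X$, where $m=\lceil(\log X)^3\rceil$. There are positive numbers $\gamma$ and $c$, depending only on $R$ and $r$, such that:

i) for every transcendental $f$, we have $\nu_f(X)\le\gamma X/\log\log X$ for arbitrarily large $X$;

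ii) for some transcendental $f$, we have $\nu_f(X)\ge cX/\log\log X$ for all large $X$.
\end{thm}

The main result of the paper, Theorem \ref{main}, concerns $t$ functions and contains Theorems \ref{alldeg} and \ref{deriv}. Proposition \ref{constant} adds two facts about Surroca's original sets. Her constant can be lowered, and the ratio $\card\Sigma_{D,N}/D^3N^2$, with one parameter fixed, is either bounded or has lower limit $0$.

Two questions are left open. We do not determine the best exponents for a fixed $m$. In particular, for $m=0$ and fixed $D$, the results here only place the best exponent of $N$ between $1$ and $2$. We also do not know whether $7/6$ can be replaced by $1$ in Theorem \ref{alldeg} iii).

\medskip

The closest later work is that of Gasbarri \cite{Ga2}. For a Zariski dense analytic curve in a variety of dimension $t$, he bounds the number of points over a fixed number field by $\varepsilon N^{\beta}$, for any $\beta>t/(t-1)$, on long intervals of heights. Bounds polynomial in $N$ for all $N$ are known under further hypotheses on the function; see for instance \cite{Ma,BJS,Ga2}. Coman and Poletsky \cite{CP} study the values of an entire function and of finitely many derivatives in a fixed number field. When all the derivatives are controlled, one has the theorems of Schneider--Lang type in \cite{Ga1,He}.

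Several of our tools are borrowed. The auxiliary function is Waldschmidt's \cite{W1}: it is built to be small on a disc, without reference to the points. We count its zeros from its actual size, as in \cite{CP,Ga2}. Orders of vanishing inversely proportional to the degree of the point are used by Herblot \cite{He}, in extending a theorem of Bertrand. The passage to all degrees rests on a different idea, which is to choose an auxiliary polynomial of nearly least height among those that are small enough for their degree.

\medskip

Section \ref{notations} fixes the notation. Section \ref{sec-main} states and proves the main theorem. Section \ref{sec-jets} treats jets of growing order and gives Theorem \ref{exact} i). Section \ref{sec-ex} constructs the examples that give Theorem \ref{exact} ii).

\section{Notations.}\label{notations}

From now on $t\ge2$, and $f_1,\dots,f_t$ are holomorphic on $D(0,R)$ and algebraically independent over $\Q$. The introduction corresponds to $(f_1,f_2)=(z,f)$. Put $f_{i,j}=f_i^{(j)}/j!$, and let $\cF_m$ be the field generated over $\Q$ by the functions $f_{i,j}$ with $j\le m$.

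Let $\cS_m$ be the set of $w\in\Dr$ such that all the $f_{i,j}(w)$ with $j\le m$ are algebraic. For $w\in\cS_m$, let $\mathbf k$ be the field that these numbers generate. Its absolute values are normalized to extend the usual ones of $\Q$, and $d_v$ is the local degree at $v$. We put
$$d_m(w)=[\mathbf k:\Q],\qquad
h_m(w)=\frac1{[\mathbf k:\Q]}\sum_v d_v\log\max_{i\le t,\ j\le m}\bigl\{1,\,|f_{i,j}(w)|_v^{1/(j+1)}\bigr\},$$
$$M_m(w)=d_m(w)\max\{h_m(w),\,\log(2d_m(w))\}.$$
The weights $1/(j+1)$ allow the Taylor coefficients to grow geometrically at each place, as those of an algebraic function do. All three quantities are nondecreasing in $m$, and
\begin{equation}\label{compare}
h_m(w)\le\sum_{i=1}^t\sum_{j=0}^m\frac{h(f_{i,j}(w))}{j+1}.
\end{equation}
We write $\Sigma^{(m)}_{D,N}$ for the set of $w\in\cS_m$ such that $d_m(w)\le D$ and $h(f_{i,j}(w))\le N$ for all $i$ and all $j\le m$. Surroca's set is $\Sigma_{D,N}=\Sigma^{(0)}_{D,N}$.

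We give the variable $X_{i,j}$ the weight $j+1$. For a polynomial $P$ in these variables, the weight of $P$ is the largest weight of its monomials, and the length $L(P)$ is the sum of the absolute values of its coefficients. We denote by $P(f)$ the function obtained by substituting $f_{i,j}$ for $X_{i,j}$.

We write $|F|_\rho=\max_{|z|\le\rho}|F(z)|$, and $[x]$ for the integer part of $x$. We fix $r<r_1<R_1<R$ and put
$$\ell=\log\frac{R_1}{r_1},\qquad c_1=\log\frac{R_1^2+r_1^2}{2r_1R_1}.$$
Except in \S\ref{sec-constant}, the radii $r_1$ and $R_1$ divide $[r,R]$ into three equal parts. Finally,
$$a(u)=\frac{u+1}{u-1},\qquad b(u)=\frac u{u-1}.$$

\section{The main theorem}\label{sec-main}

\begin{thm}[Upper bound uniform in the degree and the height]\label{main}
Let $m\ge0$ and $u=t+m$. There is a number $\gamma$, depending only on $t$, $m$ and $R/r$, with the following property. Let $\eta>0$, $\delta>0$ and $0\le\theta\le1/2$. Put $\Delta=\Delta(Y)=\delta Y^\theta$ and
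$$\Sigma(Y)=\bigl\{w\in\cS_m:\ d_m(w)\,\max\{d_m(w),\Delta\}\,\max\{h_m(w),\eta\}\le Y\bigr\}.$$
Then there are arbitrarily large real numbers $Y$ such that
$$\card\Sigma(Y)\le\gamma\,Y^{b(u)}/\Delta.$$
\end{thm}

Let us first deduce the statements announced above. Put $p=t(m+1)$. By \eqref{compare}, we have $h_m\le pN$ on $\Sigma^{(m)}_{D,N}$. Note also that $2b(u)-1=a(u)$.

For fixed $D$, take $\eta=1$, $\Delta=D$ and $Y=pD^2N$. For fixed $N$, take $\eta=pN$, $\Delta=\sqrt{Y/\eta}$ and $D=[\Delta]$. In both cases $\Sigma(Y)$ contains $\Sigma^{(m)}_{D,N}$, and for suitable large $Y$ it has at most $2^{a(u)}p^{b(u)}\gamma D^{a(u)}N^{b(u)}$ elements. For $m=0$ these are Surroca's exponents, and for $t=2$ we obtain Theorem \ref{deriv}. For $t=2$ and $m=0$, these two sets $\Sigma(Y)$ contain the unions in parts i) and ii) of Theorem \ref{alldeg}.

For part iii), take $\eta=1$, $Y=2Z^{2/3}$ and $\Delta=Z^{1/6}$. If $N\ge1$ and $D^3N^2\le Z$, then $D^2N\le Z^{2/3}$ and $DN\le Z^{1/2}$, so $\Sigma_{D,N}\subset\Sigma(Y)$. The bound is $4\gamma Z^{7/6}$.

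\medskip

The proof of Theorem \ref{main} has two cases. If $\cF_m$ has transcendence degree less than $u$, the functions satisfy a differential system, which gives a much better bound. Otherwise we choose $u$ independent functions among the $f_{i,j}$. An extremal auxiliary polynomial then vanishes at the points of small degree. Its extremality forces the polynomials needed for the larger degrees to have few zeros.

\subsection{Preliminary lemmas.}

\begin{lemma}[Liouville's inequality]\label{liouville}
Let $w\in\cS_m$ and $d=d_m(w)$. Let $P\in\Z[X_{i,j}:j\le m]$ have weight $\le W$, and suppose that $\beta=P(f)(w)\ne0$. Then
$$-\log|\beta|\le(d-1)\log L(P)+dWh_m(w).$$
If $m=0$ and $P$ has degree $\le T$ in each variable, then $Wh_0(w)$ may be replaced by $T\sum_ih(f_i(w))$.
\end{lemma}

\begin{proof}
At a finite place we have $|\beta|_v\le\max\{1,|f_{i,j}(w)|_v^{1/(j+1)}\}^W$. At an infinite place the same holds with an extra factor $L(P)$. Write the archimedean part of the product formula as a product over the $d$ complex embeddings, and apply these bounds to every factor except that of the identity. For the last assertion, use instead the bound $\prod_i\max\{1,|f_i(w)|_v\}^T$.
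\end{proof}

\begin{lemma}[The auxiliary function]\label{aux}
Let $\varphi_1,\dots,\varphi_K$ be holomorphic on $D(0,R)$ and linearly independent over $\Q$. Let $G\ge1$ satisfy $\sum_k|\varphi_k|_{R_1}\le e^G$, and let $U>0$. Consider the functions $F=\sum p_k\varphi_k$ with integers $p_k$, not all zero, such that $|p_k|\le e^U$. For such an $F$ put
$$s=U-\log|F|_{r_1}.$$

i) The function $F$ has at most $(s+G)/c_1$ zeros in $\Dr$, counted with multiplicity.

ii) For each $\varepsilon>0$ there is $C=C(\varepsilon,\ell)$ such that, if $S\ge CG$ and $KU\ge(1+\varepsilon)S^2/\ell$, then some $F$ has $s\ge S$.
\end{lemma}

\begin{proof}
i) A Blaschke factor of $D(0,R_1)$ with its zero in $\Dr$ has modulus $\le e^{-c_1}$ for $|z|\le r_1$. So if $F$ has $n$ zeros in $\Dr$, then $e^{U-s}=|F|_{r_1}\le e^{-c_1n}|F|_{R_1}\le e^{U+G-c_1n}$.

ii) Write $\sum p_k\varphi_k=\sum a_jz^j$. When all $|p_k|\le e^U$, Cauchy's inequality gives $|a_j|r_1^j\le e^{U+G-j\ell}$. Put $V=S+G$, and let $J$ be the least integer with $e^{V-J\ell}\le(1-e^{-\ell})/2$. Then $J=V/\ell+O(1)$ and $\sum_{j\ge J}|a_j|r_1^j\le e^{U-S}/2$.

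For $j<J$, the number $a_jr_1^j$ lies in a fixed square of side $2e^{U+G-j\ell}$. Cut this square into at most $(7J\max\{1,e^{V-j\ell}\})^2$ squares of side $\le e^{U-S}/3J$. The logarithm of the number of resulting boxes for $(a_jr_1^j)_{j<J}$ is at most
$$2J\log(7J)+2\sum_{j\ge0}\max\{0,V-j\ell\}=V^2/\ell+O(V\log V).$$
This is $\le KU$ if $C$ is large. There are more than $e^{KU}$ integer vectors with $0\le p_k\le e^U$, so two of them fall in the same box. Their difference gives a function $F$ with $|F|_{r_1}\le e^{U-S}$.
\end{proof}

\begin{lemma}\label{dyadic}
Let $F$ have at most $Z$ zeros in $\Dr$, counted with multiplicity. Let $B>0$, and let $I$ be a set of $n\ge1$ powers of $2$. For each $X\in I$, let $\mathcal E_X\subset\Dr$ be a set at whose points $F$ vanishes to order $\ge B/X$. Then $\card\mathcal E_X\le2ZX/(Bn)$ for some $X\in I$.
\end{lemma}

\begin{proof}
For a given $w$, the sum of $B/X$ over those $X$ with $w\in\mathcal E_X$ is at most twice its largest term, hence at most $2\,\mathrm{ord}_wF$. Summing over $w$ gives $\sum_{X\in I}(B/X)\card\mathcal E_X\le2Z$.
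\end{proof}

\subsection{The case of a differential system.}\label{sec-diff}

The next lemma follows the method of Schneider and Lang.

\begin{lemma}\label{diff}
Suppose that $\cF_n$ is stable under $d/dz$. Then there is a number $C$ such that, for arbitrarily large $X$,
$$\card\{w\in\cS_n:M_n(w)\le X\}\le CX/\log X.$$
\end{lemma}

\begin{proof}
The constants in this proof may depend on the functions. There are integer polynomials $Q$ and $Q_{i,j}$ in the variables $X_{i,j}$, $j\le n$, such that $Q(f)\ne0$ and $Q(f)f_{i,j}'=Q_{i,j}(f)$. The derivation $\xi=\sum Q_{i,j}\,\partial/\partial X_{i,j}$ satisfies $(\xi P)(f)=Q(f)\,P(f)'$. We discard the finitely many zeros of $Q(f)$ in $\Dr$.

Let $T$ be large. Apply Lemma \ref{aux} to the monomials of degree $\le T$ in each of $f_1,f_2$, with $U=T$, $G=O(T)$ and $\varepsilon=1$. We get a nonzero function $F=P(f)$ with $s\ge(\ell/2)^{1/2}T^{3/2}$, which has at most $2s/c_1$ zeros in $\Dr$.

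Let $w\in\cS_n$, and let $k\ge0$ be the order of $F$ at $w$. Then $k=O(s)$ and
$$\beta=(\xi^kP)(f)(w)=Q(f)(w)^k\,F^{(k)}(w)\ne0.$$
Each application of $\xi$ raises the weight by $O(1)$, and multiplies the length by at most a constant times the degree. So $\xi^kP$ has weight $O(T+k)$, and $\log L(\xi^kP)=O(T+k\log s)$. Cauchy's inequality gives $\log|\beta|\le-s+O(T+k\log s)$. By Lemma \ref{liouville},
$$s=O\bigl((T+k)\,d_n(w)\,(h_n(w)+\log s)\bigr).$$

Suppose now that $s^{1/5}\le X\le s^{1/4}$ and $M_n(w)\le X$. From $d_n(w)\log(2d_n(w))\le X$ we get $d_n(w)=O(X/\log X)$, and therefore $s=O((T+k)X)$. Since $TX=O(s^{11/12})$, it follows that $k\ge cs/X$ for a constant $c>0$. We conclude by Lemma \ref{dyadic}, applied to the powers of $2$ in $[s^{1/5},s^{1/4}]$.
\end{proof}

Suppose that $\cF_m$ has transcendence degree less than $u=t+m$. Since $\cF_0$ has transcendence degree $t$, there is an $n$ with $1\le n\le m$ such that $\cF_n$ is algebraic over $\cF_{n-1}$. The derivatives of the elements of $\cF_{n-1}$ lie in $\cF_n$. By differentiating minimal polynomials over $\cF_{n-1}$, we see that $\cF_n$ is stable under $d/dz$.

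For $w\in\Sigma(Y)$ we have $d_m(w)\le\sqrt{Y/\eta}$ and $d_m(w)\max\{h_m(w),\eta\}\le Y/\Delta$. Hence, for large $Y$,
$$M_n(w)\le M_m(w)\le X:=\frac{Y\log Y}{\eta\Delta}.$$
This $X$ is a continuous function of $Y$ that tends to infinity, and $X=o(Y^{b(u)}/\Delta)$. So Lemma \ref{diff} proves Theorem \ref{main} in this case, with any $\gamma>0$.

\subsection{The case of independent functions.}

We now assume that $u$ of the functions $f_{i,j}$, $j\le m$, are algebraically independent. This always holds when $m=0$. All polynomials in this subsection are in the corresponding $u$ variables.

\subsubsection{Choice of the parameters.}

Put
$$A=u(m+1),\qquad B_0=\max\{\delta,\eta^{-1/2}\},\qquad T=(64AY/\ell)^{1/(u-1)},\qquad E=8AYT.$$
Thus $E=E(Y)$ is a constant multiple of $Y^{b(u)}$. Since $b(u)>1\ge2\theta$, both $E/\Delta$ and $E/\Delta^2$ increase continuously to infinity with $Y$.

A \emph{$Y$-pair} $(P,U)$ consists of a real number $U\ge1$ and a nonzero integer polynomial $P$, of degree $\le T(Y)$ in each variable, whose coefficients have absolute value $\le e^U$. We put
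$$s(P,U)=U-\log|P(f)|_{r_1},$$
which is finite and does not depend on $Y$. A $Y$-pair is also a $Y'$-pair for every $Y'\ge Y$.

\begin{lemma}\label{pairs}
The following assertions hold for all sufficiently large $Y$.

a) If $0<B\le B_0\sqrt Y$, there is a $Y$-pair with $U=E/4B^2$ and $s(P,U)\ge E/B$.

b) If a $Y$-pair has $s(P,U)\ge E/(B_0\sqrt Y)$, then $P(f)$ has at most $2s(P,U)/c_1$ zeros in $\Dr$.

c) Let $w\in\Sigma(Y)$ and $d=d_m(w)$. If a $Y$-pair satisfies
$$s(P,U)>dU+\frac E{4\max\{d,\Delta\}},$$
then $P(f)(w)=0$.
\end{lemma}

\begin{proof}
There are $K=([T]+1)^u\ge T^u=8E/\ell$ monomials, and in Lemma \ref{aux} we may take $G=O(T)$. The ratio of $E/(B_0\sqrt Y)$ to $G$ tends to infinity, which gives b). For a), take $\varepsilon=1$ and $S=E/B$. Then $KU\ge2S^2/\ell$, and $U\ge2AT/B_0^2\ge1$.

For c), note that $P$ has weight $\le AT$, and that $\log K\le A\eta T$ for large $Y$. If $P(f)(w)\ne0$, Lemma \ref{liouville} gives
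$$s(P,U)\le dU+d\log K+dATh_m(w)\le dU+2ATd\max\{h_m(w),\eta\}\le dU+\frac{2ATY}{\max\{d,\Delta\}}.$$
This contradicts the hypothesis, because $2ATY=E/4$.
\end{proof}

\subsubsection{The extremal auxiliary function.}

Fix an arbitrarily large $Y_0$, such that Lemma \ref{pairs} holds for all $Y\ge Y_0$. Call $(P,U)$ \emph{admissible} if there is a $Y\ge Y_0$ for which it is a $Y$-pair and
$$s(P,U)\ge E(Y)/\Delta(Y).$$
By a) with $B=\Delta(Y_0)$, there is an admissible pair whose second entry is $U_0=E(Y_0)/4\Delta(Y_0)^2$. Let $U_*\ge1$ be the infimum of $U$ over all admissible pairs. Choose an admissible pair $(P,U)$ with $U\le\min\{2U_*,U_0\}$, and write $s=s(P,U)$.

By increasing its parameter $Y$, we can arrange that $(P,U)$ is a $Y$-pair, with $Y\ge Y_0$, and that
\begin{equation}\label{equality}
s=E/\Delta.
\end{equation}
This is the value of $Y$ for which we prove the theorem. Since $E/\Delta^2$ is increasing,
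\begin{equation}\label{Ubound}
U\le U_0\le\frac E{4\Delta^2}=\frac s{4\Delta}.
\end{equation}

Let $w\in\Sigma(Y)$ have degree $d=d_m(w)\le s/2U$. Then $dU+E/4\Delta\le3s/4$, so $P(f)(w)=0$ by c). By b), there are at most $2s/c_1$ such points.

\subsubsection{The points of large degree.}

The other points of $\Sigma(Y)$ have a degree $d$ with $s/2U<d\le B_0\sqrt Y$. For each integer $d$ in this range, a) gives a $Y$-pair $(P_d,U_d)$ with
$$U_d=E/4d^2,\qquad s_d:=s(P_d,U_d)\ge E/d.$$
By \eqref{equality} and \eqref{Ubound},
$$U_d<\frac{EU^2}{s^2}=\frac{\Delta U^2}s\le\frac U4<U_*.$$
So $(P_d,U_d)$ is not admissible, and consequently $s_d<s$.

For $k\ge0$, let $I_k$ be the set of these $d$ for which $2^{-k-1}s\le s_d<2^{-k}s$. Suppose that $I_k$ is not empty, and let $n$ be its largest element. For every $d\in I_k$ we have $U_n\le U_d$, and so
$$s_n>\frac{s_d}2\ge\frac E{2d}=dU_d+\frac E{4d}\ge dU_n+\frac E{4\max\{d,\Delta\}}.$$
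By c), the single function $P_n(f)$ vanishes at every point of $\Sigma(Y)$ whose degree lies in $I_k$. By b), there are at most $2^{1-k}s/c_1$ such points.

\subsubsection{Conclusion.}

Adding the contributions, we get
$$\card\Sigma(Y)\le\frac{2s}{c_1}+\sum_{k\ge0}\frac{2^{1-k}s}{c_1}=\frac{6E}{c_1\Delta}
=\frac{48A}{c_1}\Bigl(\frac{64A}\ell\Bigr)^{1/(u-1)}\,\frac{Y^{b(u)}}\Delta.$$
Since $Y\ge Y_0$ and $Y_0$ was arbitrarily large, Theorem \ref{main} is proved. \hfill$\Box$

\subsection{The constant for the sets $\Sigma_{D,N}$.}\label{sec-constant}

We made no effort to minimize the constant above. For the sets $\Sigma_{D,N}$ there is a more precise statement. Put $c_0=\log\frac{R^2+r^2}{2rR}$ and
$$\gamma^*=\frac{2t}{c_0}\Bigl(\frac{4t}{\log(R/r)}\Bigr)^{1/(t-1)},\qquad
\varrho(D,N)=\frac{\card\Sigma_{D,N}}{\gamma^*D^{a(t)}N^{b(t)}}.$$
The constant $\gamma_t$ of \cite[Th\'eor\`eme 3.1]{Su} is at least $(2(3t/c_0)^t)^{1/(t-1)}$. Since $c_0<\log(R/r)$, we have $\gamma^*<\gamma_t$. For $t=2$, the two constants are $32/(c_0\log(R/r))$ and $72/c_0^2$.

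\begin{prop}\label{constant}
With the convention $1/\infty=0$, we have, for fixed $D\ge1$ and for fixed $N>0$ respectively,
$$\liminf_{N\to\infty}\varrho\le\max\Bigl\{1,\limsup_{N\to\infty}\varrho\Bigr\}^{-1/(t-1)},\qquad
\liminf_{D\to\infty}\varrho\le\max\Bigl\{1,\limsup_{D\to\infty}\varrho\Bigr\}^{-2/(t-1)}.$$
\end{prop}

\begin{proof}
Let $\varepsilon>0$, and let the varying parameter be large. Put
$$T=\bigl(4(1+\varepsilon)^3tD^2N/\ell\bigr)^{1/(t-1)},\qquad U=tTN,\qquad S=2(1+\varepsilon)DU.$$
For the $K\ge T^t$ monomials of degree $\le T$ in each $f_i$, we have $KU\ge(1+\varepsilon)S^2/\ell$, $G=O(T)=o(S)$ and $\log K=o(U)$. Lemma \ref{aux} gives a function $F$ with $s=\lambda S$ for some $\lambda\ge1$.

If $F$ did not vanish at some point of $\Sigma_{D,\lambda N}\cup\Sigma_{[\lambda D],N}$, Lemma \ref{liouville} would give $s\le\lambda D(2U+\log K)<\lambda S$. So each of these two sets has at most
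$$(1+\varepsilon)\lambda S/c_1=\omega\lambda\gamma^*D^{a(t)}N^{b(t)}$$
elements. Here $\omega$ is independent of $D$ and $N$, and tends to $1$ as $\varepsilon\to0$, $r_1\to r$ and $R_1\to R$.

Both sets contain $\Sigma_{D,N}$, so $\lambda\ge\max\{1,\varrho(D,N)/\omega\}$. Moreover
$$\varrho(D,\lambda N)\le\omega\lambda^{-1/(t-1)},\qquad
\varrho([\lambda D],N)\le\omega(1+1/D)^{a(t)}\lambda^{-2/(t-1)}.$$
Let the varying parameter tend to infinity along a sequence that realizes the upper limit, and then let $\omega\to1$.
\end{proof}

\section{Estimate for jets of growing order}\label{sec-jets}

\begin{thm}\label{jets}
Let $\kappa>2$, and let $\mu$ be a nondecreasing integer-valued function such that, for large $X$,
$$(\log X)^\kappa\le\mu(X)\le X\qquad\text{and}\qquad\mu(X^2)\le\mu(X)^2.$$
Put $\mathcal E_X=\{w\in\cS_{\mu(X)}:M_{\mu(X)}(w)\le X\}$. Then there is a number $\gamma$ such that
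$$\card\mathcal E_X\le\gamma X/\log\mu(X)$$
for arbitrarily large $X$. If $\log\mu(X)=o(\log X)$, then $\gamma$ depends only on $R$, $r$ and $\kappa$.
\end{thm}

Theorem \ref{exact} i) is the case $\mu(X)=\lceil(\log X)^3\rceil$. We shall see in Section \ref{sec-ex} that the bound is optimal, up to the constant, for every such $\mu$.

\begin{proof}
If some $\cF_n$ is stable under $d/dz$, Lemma \ref{diff} gives the result, with any $\gamma>0$ when $\log\mu(X)=o(\log X)$. Otherwise, by the argument of \S\ref{sec-diff}, the transcendence degree of $\cF_n$ is unbounded. The same argument shows that if the derivatives of one function are algebraically dependent, they generate a field of finite transcendence degree. So there is an index $i$ for which $f_{i,0},f_{i,1},\dots$ are algebraically independent.

\smallskip
\emph{The auxiliary function.} Let $q$ be a large integer. Apply Lemma \ref{aux} to the $2^q$ products of distinct functions among $f_{i,0},\dots,f_{i,q-1}$, with $U=1$ and $\varepsilon=1$. These products have weight at most $W=q^2$, and Cauchy's inequality allows $G=O(q^2)$. We get a nonzero function $F=P(f)$ with $s\ge(2^{q-1}\ell)^{1/2}$, which has at most $2s/c_1$ zeros in $\Dr$.

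Put $m=\mu(\sqrt s)$. For large $q$ we have
\begin{equation}\label{Wm}
L(P)\le2^W,\qquad q\le3\log s,\qquad W\le36\,m^{2/\kappa},\qquad 2q\le m\le\sqrt s.
\end{equation}

\emph{The orders of vanishing.} Let $w\in\cS_m$, and let $k$ be the order of $F$ at $w$. Suppose first that $k\le m/2$. From
$$f_{i,j}(w+z)=\sum_{l\ge0}\binom{j+l}l f_{i,j+l}(w)z^l$$
we see that $F^{(k)}(w)/k!=P_k(f)(w)$, where $P_k$ is an integer polynomial of weight $\le W+k$ in the $X_{i,j}$ with $j\le m$. For a monomial of weight $W'\le W$, the sum of the coefficients produced in this way is the coefficient of $z^k$ in $(1-z)^{-W'}$, which is at most $2^{W+k}$. So $L(P_k)\le4^{W+k}$.

By Cauchy's inequality, $0<|P_k(f)(w)|\le e^{1-s}(r_1-r)^{-k}$. Lemma \ref{liouville} now gives $s\le C(W+k)M_m(w)$, where $C\ge1$ depends only on $R$ and $r$. Hence, in all cases,
\begin{equation}\label{order}
k\ge\min\Bigl\{\frac m2,\ \frac s{CM_m(w)}-W\Bigr\}.
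\end{equation}

\emph{Conclusion.} Let $s/m\le X\le s/(2CW)$. Then $\sqrt s\le X\le s$, so $m\le\mu(X)\le m^2$. Every $w\in\mathcal E_X$ thus has $M_m(w)\le X$, and by \eqref{order} the function $F$ vanishes at $w$ to order $\ge s/(2CX)$. By \eqref{Wm}, this interval of values of $X$ contains at least $(1-2/\kappa)\log m$ powers of $2$ when $q$ is large. By Lemma \ref{dyadic}, one of them satisfies
$$\card\mathcal E_X\le\frac{8CX}{c_1(1-2/\kappa)\log m}\le\frac{16C}{c_1(1-2/\kappa)}\cdot\frac X{\log\mu(X)}.$$
Finally, $X\ge\sqrt s$ tends to infinity with $q$.
\end{proof}

In terms of the heights of the individual Taylor coefficients, this gives a bound linear in $DN$.

\begin{cor}
There is a number $\gamma$, depending only on $t$, $R$ and $r$, such that the following holds for arbitrarily large $Z$, with $m=[(\log Z)^3]$. The union of all the sets $\Sigma^{(m)}_{D,N}$ with $N\ge\log(2D)$ and $DN\le Z$ has at most $\gamma Z$ elements.
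\end{cor}

\begin{proof}
Apply Theorem \ref{jets} with $\mu(X)=\lceil(\log X)^{5/2}\rceil$, and put $Z=X/(2t\log\mu(X))$. For large $X$ we have $m\ge\mu(X)$, and \eqref{compare} gives $h_{\mu(X)}\le2tN\log\mu(X)$ on $\Sigma^{(m)}_{D,N}$. So the union is contained in $\mathcal E_X$.
\end{proof}

\section{Construction of examples}\label{sec-ex}

\begin{thm}\label{examples}
There is a number $c>0$, depending only on $R$ and $r$, with the following property. Let $t\ge2$, let $(m_k)$ be a nondecreasing sequence of integers $\ge0$, and let $(D_k)$ be a sequence of positive integers. Put $N_k=2^k/D_k$, and suppose that $m_k\le2^{k+1}$ and $N_k\ge3k$ for large $k$. Then there are functions $f_1=z,f_2,\dots,f_t$, holomorphic on $D(0,2R)$ and algebraically independent over $\C$, such that for all large $k$
$$\card\{w\in\cS_{m_k}:\ d_{m_k}(w)\le D_k,\ h_{m_k}(w)\le N_k\}\ge\frac{c\,D_kN_k}{\log(m_k+2)}.$$
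\end{thm}

These points satisfy $M_{m_k}(w)\le2^k$. Given $\mu$ as in Theorem \ref{jets}, take $m_k=\mu(2^{k+1})$ for large $k$. If $2^k\le X<2^{k+1}$, then $\mu(X)\le m_k\le\mu(X)^2$. So $\card\mathcal E_X\ge cX/(5\log\mu(X))$ for \emph{all} large $X$. This proves Theorem \ref{exact} ii). It also shows that Theorem \ref{jets} is optimal however $X$ is divided between degree and height, subject to $N_k\ge3k$.

Taking $m_k=m$ and $D_k=1$, we see that the bound of Theorem \ref{main} is within a factor $O(Y^{1/(t+m-1)})$ of the best possible.

As in St\"ackel's classical construction and in \cite{Su,Lo}, the functions are sums of interpolation series. The order in which the conditions are imposed is what controls the heights.

\subsection{The points and the order of the conditions.}

Fix a rational number $\rho$ with $0<\rho\le\min\{1,r\}$. Choose $c>0$ so that
\begin{equation}\label{choicec}
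12c\,\bigl(2\log(e/\rho)+\log\max\{1,3R\}\bigr)\le1/80.
\end{equation}
Let $k_0$ be sufficiently large. For $k\ge k_0$, let $n_k$ be the power of $2$ with
$$\frac{c\,2^k}{\log(m_k+2)}\le n_k<\frac{2c\,2^k}{\log(m_k+2)}.$$
Then $1\le n_k\le2^{k-1}$. Put
$$\Omega_k=\{\rho(a/n_k+2^{-k}):\ a=0,\dots,n_k-1\}\subset(0,\rho).$$
The elements of $\Omega_k$ are odd multiples of $\rho2^{-k}$, so these sets are disjoint.

A \emph{condition} is a triple $(k,w,j)$ with $k\ge k_0$, $w\in\Omega_k$ and $0\le j\le m_k$. Its \emph{time} is $(j+1)2^k$. We list the conditions by increasing time, breaking ties arbitrarily. The number of conditions of time $\le\tau$ is
$$\nu(\tau)=\sum_{k\ge k_0}n_ke_k,\qquad\text{where } e_k=\min\{m_k+1,[\tau/2^k]\}.$$

\begin{lemma}\label{nu}
We have $\nu(\tau)\le12c\tau$.
\end{lemma}

\begin{proof}
Let $k_1$ be the least $k\ge k_0$ with $(m_k+1)2^k>\tau$. The numbers $(m_k+1)2^k$ at least double at each step, so the indices $k<k_1$ contribute at most $4c\tau/\log2$. At most $2\log_2(m_{k_1}+2)$ indices $k\ge k_1$ have $e_k\ne0$, and each contributes at most $2c\tau/\log(m_{k_1}+2)$. The total is at most $8c\tau/\log2$.
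\end{proof}

\begin{lemma}\label{newton}
For each condition $(k,w,j)$, of time $\tau$, there is a real polynomial $\Phi$ such that $\Phi^{(j)}(w)/j!=1$, $\Phi^{(j')}(w')=0$ for every earlier condition $(k',w',j')$, and $|\Phi|_{2R}\le e^{\tau/40}$.
\end{lemma}

\begin{proof}
Let $\Pi(z)=\prod(z-w')$, the product being over the earlier conditions $(k',w',j')$. The conditions at a given point occur in the order of their third entries. So $\Pi$ has the required vanishing, and its order at $w$ is exactly $j$. Its $j$-th Taylor coefficient at $w$ is the product $\varpi$ of the numbers $w-w'$ over the earlier conditions with $w'\ne w$. We take $\Phi=\Pi/\varpi$.

Let $2^{k'}\le\tau$ and $n=n_{k'}$. On each side of $w$, the nearest point of $\Omega_{k'}$ is at distance $\ge\rho/\tau$, and the following ones are at distances at least $\rho/n,2\rho/n,\dots$ Since $n!\ge(n/e)^n$,
$$\prod_{w'\in\Omega_{k'}\setminus\{w\}}|w-w'|\ge(\rho/\tau)^2(\rho/e)^{2n}.$$
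All these distances are $\le1$, and each occurs at most $e_{k'}$ times in $\varpi$. Moreover $e_{k'}^2\le(m_{k'}+1)\tau/2^{k'}\le4\tau$, and there are at most $\log_2\tau$ indices $k'$. Hence
$$-\log|\varpi|\le2\nu(\tau)\log(e/\rho)+4\sqrt\tau\,\log_2\tau\,\log(\tau/\rho).$$
The last term is $\le\tau/80$ because $\tau\ge2^{k_0}$. Also $|\Pi|_{2R}\le\max\{1,3R\}^{\nu(\tau)}$. We conclude by Lemma \ref{nu} and \eqref{choicec}.
\end{proof}

\subsection{Construction of the functions.}

For $k\ge k_0$ put $Q_k=\lceil e^{N_k/10}\rceil$. The polynomial $X^{D_k}-Q_kX+1$ changes sign between $1/Q_k$ and $2/Q_k$. Let $\zeta_k$ be a root in this open interval. If $D_k=1$, then $\zeta_k=1/(Q_k-1)$. If $D_k\ge2$, then $\zeta_k$ is an algebraic integer whose conjugates have modulus $\le(Q_k+1)^{1/(D_k-1)}$. In both cases
\begin{equation}\label{zeta}
[\Q(\zeta_k):\Q]\le D_k,\qquad D_kh(\zeta_k)\le2\log(Q_k+1),\qquad\zeta_k\le e^{-N_k/20}.
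\end{equation}

We start from $g=0$ and treat the conditions in order. At the condition $(k,w,j)$, of time $\tau$, put $y=g^{(j)}(w)/j!$ and $J=(j+1)D_k$. The greedy expansion of the real number $y$ in powers of $\zeta_k$ gives
$$\beta_0=[y]+\sum_{l=1}^Ja_l\zeta_k^l,\qquad a_l\in\{0,\dots,Q_k-1\},\qquad0\le y-\beta_0<\zeta_k^J.$$
Choose $\beta$ to be either $\beta_0$ or $\beta_0+\zeta_k^J$, and replace $g$ by $g+(\beta-y)\Phi$, with $\Phi$ as in Lemma \ref{newton}. The new polynomial satisfies $g^{(j)}(w)/j!=\beta$, and keeps the values fixed by the earlier conditions.

By \eqref{zeta} we have $|\beta-y|\le e^{-\tau/20}$, so the correction has modulus $\le e^{-\tau/40}$ for $|z|\le2R$. At most $\tau$ conditions have time $\tau$, and $\sum_{\tau\ge2^{k_0}}\tau e^{-\tau/40}\le1$ for large $k_0$. So all the successive polynomials satisfy $|g|_{2R}\le1$, and they converge uniformly to a function holomorphic on $D(0,2R)$ that has all the chosen Taylor coefficients.

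Different sequences of choices give different limits, so we obtain uncountably many functions. Only countably many meromorphic functions on the disc are algebraic over a given countable field of such functions. We can therefore choose $f_2,\dots,f_t$ successively among the limits so that $z,f_2,\dots,f_t$ are algebraically independent over $\Qbar$.

They are also independent over $\C$. Indeed, write a relation as $\sum\omega_lP_l$, where the $P_l$ have algebraic coefficients and the complex numbers $\omega_l$ are linearly independent over $\Qbar$. Each $P_l(z,f_2,\dots,f_t)$ vanishes on the infinite set $\bigcup\Omega_k\subset[0,r]$, hence identically, and so $P_l=0$.

\subsection{Degrees and heights.}

Let $w\in\Omega_k$. All the numbers $f_{i,j}(w)$ with $j\le m_k$ lie in $\Q(\zeta_k)$, so $d_{m_k}(w)\le D_k$.

At the condition $(k,w,j)$, Cauchy's inequality gives $|y|\le R^{-j}$, so $|[y]|\le Q_k^{j+1}$ for large $k_0$. Thus $\beta$ is the value at $\zeta_k$ of an integer polynomial of degree $\le(j+1)D_k$ and of length at most $(J+1)Q_k^{j+1}\le(2D_kQ_k)^{j+1}$. It follows that
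$$|\beta|_v^{1/(j+1)}\le\max\{1,|\zeta_k|_v\}^{D_k}$$
at the finite places, and that the same holds with an extra factor $2D_kQ_k$ at the infinite places. These bounds depend neither on $j$ nor on the choices made.

The Taylor coefficients of $f_1=z$ at $w$ are $w,1,0,\dots$, and $h(w)\le k\log2+h(\rho)$. Using \eqref{zeta} and $N_k\ge3k$, we obtain for large $k$
$$h_{m_k}(w)\le h(w)+\log(2D_kQ_k)+D_kh(\zeta_k)\le2k\log2+\tfrac3{10}N_k+O(1)\le N_k.$$
Since $\card\Omega_k=n_k\ge cD_kN_k/\log(m_k+2)$, Theorem \ref{examples} is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BJS} G. Boxall, G. Jones and H. Schmidt, \emph{Rational values of transcendental functions and arithmetic dynamics}, arXiv:1808.07676.

\bibitem{CP} D. Coman and E. A. Poletsky, \emph{Transcendence measures and algebraic growth of entire functions}, arXiv:math/0403420.

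\bibitem{Ga1} C. Gasbarri, \emph{Analytic subvarieties with many rational points}, arXiv:0811.3195.

\bibitem{Ga2} C. Gasbarri, \emph{Rational vs transcendental points on analytic Riemann surfaces}, arXiv:1806.10844.

\bibitem{He} M. Herblot, \emph{Algebraic points on meromorphic curves}, arXiv:1204.6336.

\bibitem{Lo} D. Lombardo, \emph{On the analytic bijections of the rationals in $[0,1]$}, Rend. Lincei Mat. Appl. 28 (2017), 65--83.

\bibitem{Ma} D. Masser, \emph{Rational values of the Riemann zeta function}, J. Number Theory 131 (2011), 2037--2046.

\bibitem{Pi} J. Pila, \emph{Geometric postulation of a smooth function and the number of rational points}, Duke Math. J. 63 (1991), 449--463.

\bibitem{Su} A. Surroca, \emph{Valeurs alg\'ebriques de fonctions transcendantes}, Int. Math. Res. Not. (2006), Art. ID 16834. We follow the numbering of arXiv:math/0606207.

\bibitem{W1} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981), 97--127.

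\end{thebibliography}

\end{document}
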